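\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\veps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Lower bounds for dispersion managed solitons]{Sectorial analyticity and
lower bounds for the tails of dispersion managed solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider dispersion managed solitons at zero average dispersion. For the
two-step dispersion map, every soliton is an explicit chirp times a function
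that is holomorphic and exponentially decaying in a conic neighborhood of the
real axis. This yields lower bounds for the soliton and its Fourier transform.
We also show that exponential decay cannot be improved in two settings: for
every soliton of the two-step map under a suitable, arbitrarily weak saturation
of the Kerr law, and for solitons of the pure Kerr law with certain piecewise
smooth maps.
\end{abstract}

\maketitle

\section{Introduction}

The envelope of a light pulse in a fiber with periodically modulated dispersion
$d(t)$ is modeled by
\[
 iu_t+d(t)u_{xx}+P(|u|^2)u=0 .
\]
The function $P$ gives the dependence of the refractive index on the intensity.
The Kerr law is $P(s)=s$, and bounded functions $P$ describe saturation. When
$d(t)=\veps^{-1}d_0(t/\veps)$ with $d_0$ periodic of mean zero, averaging over a
period \cite{GT,ZGJT} leads to the following equation for stationary pulses:
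\begin{equation}\label{eq:DM}
 \omega f=Q(f):=\int_0^1T_t^{-1}\bigl[P(|T_tf|^2)\,T_tf\bigr]\,\psi(t)\,dt,
 \qquad T_t=e^{it\partial_x^2}.
\end{equation}
Up to a constant factor, $\psi$ is the density of the values of the accumulated
dispersion $D(r)=\int_0^rd_0$, whose range we take to be $[0,1]$. The two-step
map $d_0=\pm1$ gives $\psi=1$.

Throughout, $\omega>0$, $\psi$ is bounded and non-negative, and $P$ is real
valued and real analytic on $[0,\infty)$, with
\begin{equation}\label{eq:P}
 P(0)=0,\qquad |P'(s)|\le C(1+s).
\end{equation}
By the Strichartz inequality, $Q$ maps $L^2(\R)$ to itself when the integral is
understood weakly. A \emph{soliton} is a non-zero weak solution $f\in L^2(\R)$
of \eqref{eq:DM}.

For the Kerr law and the two-step map, Kunze \cite{Kunze} constructed a soliton
and Stanislavova \cite{Stan} proved its smoothness. Hundertmark and Lee
\cite{HL09} then showed that all solitons are Schwartz functions. Erdo\u{g}an,
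Hundertmark and Lee \cite{EHL} improved this to exponential decay of $f$ and
$\hat f$, so that $f$ is holomorphic in a strip. Green and Hundertmark \cite{GH}
obtained the same conclusion for non-negative average dispersion and all
piecewise $W^{1,1}$ profiles $d_0$ that are bounded away from zero. A periodic
analogue is in \cite{HHMV}. Existence for general profiles and for saturated
non-linearities is treated in \cite{HL12} and \cite{HLRZ}, respectively.

These decay results are upper bounds. Lushnikov's formal analysis \cite{Lush}
predicts more: the tails should oscillate with a quadratic phase, and their
envelope should be exponential and no smaller. The second prediction says that
the decay rate
\[
 b(g):=\sup\bigl\{\lambda\ge0:\ e^{\lambda|x|}g\in L^2\bigr\}
 =-\limsup_{s\to\infty}\frac1s\log\|1_{\{|x|>s\}}g\|
\]
of a soliton is finite. Here $\|\cdot\|$ is the $L^2$ norm. Holomorphy in a
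strip still permits doubly exponential tails, and we know of no earlier result
that excludes them.

Our first theorem strengthens the main results of \cite{HL09} and \cite{EHL},
which concern the case $P(s)=s$.

\begin{thm}\label{thm:sector}
Let $\psi=1$ and let $f$ be a soliton. There are constants $c,C,N>0$ such that
the following hold.

{\rm(i)} The function $F(x)=e^{ix^2/4}f(x)$ extends holomorphically to the
region $|\im z|<c(1+|\re z|)$, and $|F(z)|\le Ce^{-c|z|}$ there.

{\rm(ii)} For $g=f$ and for $g=\hat f$,
\[
 e^{-C(1+|s|)^N}\le\int_s^{s+1}|g(x)|^2\,dx\le Ce^{-c|s|}
 \qquad\text{for all }s\in\R .
\]
\end{thm}

The next two theorems establish finiteness of the rate. The first keeps the
two-step map and applies to every soliton, at every point of the fiber.

\begin{thm}\label{thm:sat}
Let $\psi=1$, and assume that $P$ extends to a meromorphic function on $\C$ with
at least three simple poles. Then every soliton $f$ satisfies
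\[
 0<b(\hat f)<\infty\qquad\text{and}\qquad 0<b(T_rf)<\infty
 \quad\text{for all }r\in\R .
\]
\end{thm}

The second keeps the Kerr law.

\begin{thm}\label{thm:Kerr}
Let $P(s)=s$ and $\psi(t)=\tau+\min(t,1-t)^2$. There is $\tau_0>0$ such that for
$\tau=0$, and for almost every $\tau\in(0,\tau_0)$, equation \eqref{eq:DM} has a
soliton with $0<b(f)<\infty$ and $0<b(\hat f)<\infty$.
\end{thm}

\begin{remarks}
(i) By Cauchy's estimates, Theorem \ref{thm:sector} gives, with new constants,
\[
 \bigl|(\partial_x+ix/2)^nf(x)\bigr|\le C^{n+1}n!\,(1+|x|)^{-n}e^{-c|x|}
 \qquad\text{for all }n\ge0 .
\]
This is a rigorous form of the quadratic phase law.

(ii) Theorem \ref{thm:sat} covers $P(s)=\sigma^{-1}\tanh(\sigma s)$ for every
$\sigma>0$. This law tends to the Kerr law as $\sigma\to0$. The theorem also
covers $P(s)=\sum_{j=1}^3a_js/(1+\sigma_js)$ with $a_j>0$ and distinct
$\sigma_j>0$.

(iii) For $\tau>0$, the density in Theorem \ref{thm:Kerr} comes from the profile
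determined by $d_0=D'=\pm\|\psi\|_1/\psi(D)$. This profile is piecewise smooth,
bounded, and bounded away from zero. So the exponential decay in the theorem of
Green and Hundertmark is optimal.

(iv) We do not prove that the rate is finite when $P(s)=s$ and $\psi=1$ hold
simultaneously. In that case our lower bound is the one in Theorem
\ref{thm:sector}. Nor do we determine the value of the rate or a prefactor.
\end{remarks}

Theorem \ref{thm:sector} comes from the pseudo-conformal transformations that
fix the times $t=0$ and $t=1$. They deform \eqref{eq:DM} analytically, and Lemma
\ref{lem:orbit} turns this into analyticity of the orbit of $f$. For Theorem
\ref{thm:sat} we expand $Q(f)$ at an endpoint of the time interval, see Lemma
\ref{lem:endpoint}. If the rate were infinite, this expansion would be entire.
Nevanlinna theory supplies a point around which it has non-trivial monodromy.
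Theorem \ref{thm:Kerr} uses positivity in Fourier space at $\tau=0$ and
subharmonicity along a branch of solutions. The tools are collected in Section
\ref{sec:tools} and the theorems are proved in Section \ref{sec:proof}.

\section{Compactness and analytic continuation}\label{sec:tools}

Let $\Pi=[0,1]\times\R$. The Strichartz inequality and conservation of mass give
$\|T_tg\|_{L^q(\Pi)}\le C\|g\|$ for $2\le q\le6$. We also use the kernel
\begin{equation}\label{eq:kernel}
 T_tg(x)=(4\pi it)^{-1/2}\int_\R e^{i(x-y)^2/4t}g(y)\,dy .
\end{equation}
By Galilean invariance, $Q$ commutes with translations and with multiplication
by $e^{i\zeta x}$, $\zeta\in\R$. We begin with a standard fact.

\begin{lemma}[Compactness]\label{lem:compact}
If $g_n\rightharpoonup0$ in $L^2(\R)$ and $M\in L^2(\Pi)+L^{3/2}(\Pi)$, then
$\int_\Pi|M|\,|T_tg_n|^2\,dx\,dt\to0$.
\end{lemma}

\begin{proof}
The functions $|T_tg_n|^2$ are bounded in $L^2\cap L^3(\Pi)$. By density it is
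enough to show that $Kg=1_{\{|x|\le R\}}T_tg$ defines a compact operator from
$L^2(\R)$ to $L^2(\Pi)$. The kernel of $KK^*$ has bounded support and is at most
$|t-t'|^{-1/2}$ in modulus. Its part with $|t-t'|\ge\delta$ is Hilbert--Schmidt.
The rest has norm $O(\delta^{1/2})$ by Schur's test.
\end{proof}

\begin{lemma}[The first derivative]\label{lem:H1}
Every soliton belongs to $H^1(\R)$.
\end{lemma}

\begin{proof}
Suppose that $f\notin H^1$. Then there are $h_n\to0$ such that
$f_n=f(\cdot+h_n)$ satisfies $\|f_n-f\|/|h_n|\to\infty$. Testing against $H^1$
functions shows that $g_n=(f_n-f)/\|f_n-f\|$ tends weakly to zero. So does
$\tilde g_n=g_n(\cdot-h_n)$. By \eqref{eq:P},
\[
 \bigl|P(|u|^2)u-P(|v|^2)v\bigr|\le C\bigl(|u|^2+|u|^4+|v|^2+|v|^4\bigr)|u-v| .
\]
Subtract the equations for $f_n$ and $f$ and test with $g_n$. After a
translation in the terms containing $T_tf_n$, this gives
\[
 \omega\le C\int_\Pi\bigl(|T_tf|^2+|T_tf|^4\bigr)
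 \bigl(|T_tg_n|^2+|T_t\tilde g_n|^2\bigr)\,dx\,dt .
\]
The right side tends to zero by Lemma \ref{lem:compact}, a contradiction.
\end{proof}

When we differentiate $Q$, we regard $H^1$ and $L^2$ as real Hilbert spaces. Put
$r_\theta(t)=((1-t)e^{-\theta}+te^\theta)^{-1}$ and
\begin{equation}\label{eq:Qtheta}
 Q_\theta(g)=\int_0^1r_\theta^2\,
 T_t^{-1}\bigl[P(|T_tg|^2/r_\theta)\,T_tg\bigr]\,\psi\,dt ,
\end{equation}
so that $Q_0=Q$.

\begin{lemma}[Analyticity of the non-linearity]\label{lem:analytic}
Let $f\in H^1$. The map $(\theta,g)\mapsto Q_\theta(g)\in H^1$ is real analytic
near $(0,f)\in\R\times H^1$, and $DQ(f)$ is compact on $H^1$.
\end{lemma}

\begin{proof}
The function $P$ is holomorphic, with bounded derivative, in a complex
neighborhood of $[0,\sup_\Pi|T_tf|^2]$. Replace $|T_tg|^2$ in \eqref{eq:Qtheta}
by $(T_tg)(T_{-t}h)$. For $(\theta,g,h)$ in a small ball about $(0,f,\bar f)$ in
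$\C\times H^1\times H^1$, the argument of $P$ stays in that neighborhood. The
integrand is then holomorphic and uniformly bounded in $H^1$. Setting $h=\bar g$
proves the first claim.

Next,
\[
 DQ(f)g=\int_0^1T_t^{-1}\bigl[M_1T_tg+M_2\ol{T_tg}\bigr]\psi\,dt ,
\]
where $M_1,M_2\in C([0,1];H^1)$ because $P(0)=0$. Let $g_n\rightharpoonup0$ in
$H^1$. Then $T_tg_n\to0$ pointwise and boundedly on $\Pi$. Hence $M_jT_tg_n$ and
$(\partial_xM_j)T_tg_n$ tend to zero in $L^2(\Pi)$. So does $M_jT_tg_n'$, by
Lemma \ref{lem:compact}. Thus $DQ(f)g_n\to0$ in $H^1$.
\end{proof}

The next lemma combines the parameter trick for analytic regularity \cite{Ang}
with a reduction to finitely many modes, in the spirit of \cite{HR}. Its linear
ancestor is the Combes--Thomas argument \cite{CT}. It requires no non-degeneracy
of the solution. Extensions to sectors for semilinear elliptic equations were
obtained by other means in \cite{CN}.

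\begin{lemma}[Analytic orbits]\label{lem:orbit}
Let $U_\zeta$ be a strongly continuous unitary group on $L^2$, and assume that
$\zeta\mapsto U_\zeta f$ is continuous with values in $H^1$. Suppose that
\[
 U_\zeta f=\Phi(\zeta,U_\zeta f)\qquad\text{for small real }\zeta,
\]
where $\Phi$ is a real analytic map from a neighborhood of $(0,f)$ in
$\R\times H^1$ to $H^1$ and $D_g\Phi(0,f)$ is compact. Then
$\zeta\mapsto U_\zeta f$ extends to a holomorphic $H^1$-valued function on a
disc about $0$.
\end{lemma}

\begin{proof}
The operator $L=I-D_g\Phi(0,f)$ is Fredholm. If $h\in L^2$ has bounded spectral
support for the generator of $U_\zeta$, then $\la h,U_\zeta f\ra$ is real
analytic in $\zeta$. Such vectors are dense in $L^2$. We can therefore pick
finitely many of them such that $\lambda g=(\re\la h_j,g\ra)_{j=1}^n$ is
injective on $\ker L$.

The operator $(L,\lambda):H^1\to H^1\times\R^n$ is injective with closed range,
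so it has a bounded left inverse $\Lambda$. The map
\[
 \Xi(\zeta,g)=\Lambda\bigl(g-\Phi(\zeta,g),\ \lambda g-\lambda U_\zeta f\bigr)
\]
is real analytic. It satisfies $D_g\Xi(0,f)=I$ and $\Xi(\zeta,U_\zeta f)=0$. By
the analytic implicit function theorem and the continuity of the orbit,
$U_\zeta f$ is a convergent power series in $\zeta$ with coefficients in $H^1$.
\end{proof}

For the lower bounds we need a Gevrey class. A function $G$ on
$[0,\veps]\times K$ is \emph{of class $\calG$} if it is smooth in $t$ and, for
every $\delta>0$,
\begin{equation}\label{eq:Gevrey}
 \sup_{[0,\veps]\times K}|\partial_t^mG|\le C_\delta\,\delta^m(2m)!
 \qquad\text{for all }m\ge0 .
\end{equation}
Equivalently, one may write $m!^2$ in place of $(2m)!$. The class is closed
under products by the Leibniz rule. It contains cut-off functions of $t$, for
instance those of Gevrey order $3/2$.

If $G$ is of class $\calG$ and takes values in a compact set near which $H$ is
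holomorphic, then $H(G)$ is of class $\calG$. Indeed,
\[
 \frac{\partial_t^mH(G)}{m!}=\sum_{j=1}^m\frac{H^{(j)}(G)}{j!}
 \sum_{\substack{m_1+\dots+m_j=m\\ m_i\ge1}}\ \prod_{i=1}^j
 \frac{\partial_t^{m_i}G}{m_i!}.
\]
Here $|H^{(j)}(G)|\le B^{j+1}j!$ for some $B$, the inner sum has at most $2^m$
terms, and $\prod m_i!\le m!/j!$. Using \eqref{eq:Gevrey} with $m!^2$, we can
bound the right side by $Be^{BC_\delta}(2\delta)^mm!$.

Write $S[G]=\int_0^1T_t^{-1}G(t)\,dt$. The following expansion is modeled on
Holmgren's series for the sideways heat equation.

\begin{lemma}[Endpoint expansion]\label{lem:endpoint}
Let $G$ be smooth and compactly supported on $\Pi$, and of class $\calG$ on
$[0,\frac14]\times\R$. Then there is an entire function $E$ such that for
$x\in\R$
\begin{equation}\label{eq:endpoint}
 S[G](x)=E(x)+\sum_{m=0}^\infty(-i)^{m+1}\int_0^x
 \frac{(x-y)^{2m+1}}{(2m+1)!}\,\partial_t^mG(0,y)\,dy .
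\end{equation}
If $G$ depends holomorphically on a parameter, with fixed support and locally
uniform bounds, then $E$ is jointly holomorphic in $x$ and the parameter.
\end{lemma}

\begin{proof}
Choose $\chi(t)$ of class $\calG$ with $\chi=1$ near $0$ and $\chi=0$ for
$t\ge\frac18$. By \eqref{eq:kernel}, $S[(1-\chi)G]$ is entire.

Let $w_m=S[\partial_t^m(\chi G)]$ and $G_m=\partial_t^mG(0,\cdot)$. Integration
by parts in $t$ gives
\[
 w_m''=-i(w_{m+1}+G_m).
\]
The $L^2$ norms of $w_m$ and $G_m$ obey bounds of the form \eqref{eq:Gevrey}. By
the last identity, so do the $H^2$ norms of $w_m$, and hence the supremum norms
of $w_m$ and $w_m'$. With $Jg(x)=\int_0^x(x-y)g(y)\,dy$ we have
\[
 w_m(x)=w_m(0)+w_m'(0)x-iJ(w_{m+1}+G_m)(x).
\]
Iterate this, starting from $m=0$. The remainder $J^mw_m(x)$ is bounded by
$C_\delta(\delta x^2)^m$ for every $\delta$, so it tends to zero. We obtain
\[
 w_0(x)=\sum_{m\ge0}(-i)^m\Bigl(w_m(0)\frac{x^{2m}}{(2m)!}
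 +w_m'(0)\frac{x^{2m+1}}{(2m+1)!}\Bigr)
 +\sum_{m\ge0}(-i)^{m+1}J^{m+1}G_m(x).
\]
The first series is entire, and the second is the one in \eqref{eq:endpoint}.
All bounds are locally uniform in the parameter, which gives the last claim.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We first need exponential decay for non-linearities that need not be polynomial.
For the Kerr law and the profiles considered in \cite{EHL,GH}, it is proved
there.

\begin{prop}\label{prop:exp}
Every soliton is a Schwartz function, with $b(\hat f)>0$ and $b(T_rf)>0$ for all
$r\in\R$.
\end{prop}

\begin{proof}
Let $p=-i\partial_x$, and let $A$ be $p$ or $x+2rp=T_r^{-1}xT_r$. Each operator
$e^{i\zeta A}$ is the product of a translation, a modulation and a constant
phase. It therefore commutes with $Q$, and the group acts continuously on $H^1$.
By Lemmas \ref{lem:H1} and \ref{lem:analytic}, we may apply Lemma
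\ref{lem:orbit} with $\Phi=\omega^{-1}Q$. It follows that
$\|A^nf\|\le C^{n+1}n!$, so $e^{c|A|}f\in L^2$ for some $c>0$. In particular all
moments of $|f|^2$ and $|\hat f|^2$ are finite, and so $f$ is a Schwartz
function.
\end{proof}

We will use the two-constants theorem \cite{Ransford} in the following form. If
$h\le0$ is subharmonic in a domain and has boundary values at most $-K$ on a set
$E$, then $h(z)$ is at most $-K$ times the harmonic measure of $E$ at $z$.

\begin{proof}[Proof of Theorem \ref{thm:sector}]
(i) Consider the unitary group
\[
 U_\theta g(x)=e^{\theta/2}e^{i\kappa x^2/4}g(e^\theta x),
 \qquad\kappa=e^{2\theta}-1 .
\]
It is the dilation group conjugated by $e^{ix^2/4}$, so that
\begin{equation}\label{eq:dil}
 e^{ix^2/4}U_\theta f(x)=e^{\theta/2}F(e^\theta x).
\end{equation}
Completing the square in \eqref{eq:kernel} gives
$T_tU_\theta=W_tT_{\varphi(t)}$ for $0\le t\le1$, where
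\[
 \varphi(t)=\frac{e^{2\theta}t}{1+\kappa t},\qquad
 W_tg(x)=r_\theta^{1/2}\exp\Bigl(\frac{i\kappa x^2}{4(1+\kappa t)}\Bigr)
 g(r_\theta x).
\]
The map $\varphi$ takes $[0,1]$ onto itself, and $\varphi'=r_\theta^2$. Moreover,
$W_t[P(|g|^2)g]=P(|W_tg|^2/r_\theta)W_tg$. Applying $U_\theta$ to \eqref{eq:DM}
and changing variables by $\varphi$, we find
\[
 \omega\,U_\theta f=Q_\theta(U_\theta f).
\]
The orbit is continuous in $H^1$, since $f$ is a Schwartz function. By Lemmas
\ref{lem:analytic} and \ref{lem:orbit}, it extends to a bounded holomorphic
$H^1$-valued function on a disc $|\theta|<2\theta_0$. We may assume
$\theta_0<\pi/4$.

Point evaluations are uniformly bounded on $H^1$. So by \eqref{eq:dil}, the
functions $\theta\mapsto F(e^\theta x)$ extend holomorphically to this disc,
with a bound independent of $x\in\R$. These extensions agree on the real axis
and define $F$ on the double sector $|\arg(\pm z)|<2\theta_0$.

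On the real axis, Proposition \ref{prop:exp} gives
\[
 |F(x)|^2\le2\|f'\|\,\|1_{\{|y|\ge|x|\}}f\|\le Ce^{-c|x|}.
\]
The two-constants theorem in the upper and lower halves of the disc now yields
$|F(e^\theta x)|\le Ce^{-c'|x|}$ for $|\theta|\le\theta_0$. Finally, $F$ is
holomorphic near $0$ because $b(\hat f)>0$. This proves (i).

(ii) The upper bounds follow from Proposition \ref{prop:exp}. For the lower
bounds we first continue $\hat f$. We have $|e^{-iz^2/4}|\le1$ when
$-\theta_0\le\arg(\pm z)\le0$. For $0<\theta\le\theta_0$ and small real $k$,
Cauchy's theorem therefore gives
\[
 \hat f(k)=\frac1{\sqrt{2\pi}}\int_{e^{-i\theta}\R}e^{-ikz}e^{-iz^2/4}F(z)\,dz .
\]
On this line $e^{-iz^2/4}$ has Gaussian decay, so the integral is an entire
extension of the real analytic function $\hat f$. For $k\in e^{i\theta}\R$ the
product $kz$ is real, so the integral is bounded uniformly in $k$ and $\theta$.

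Thus both $g=F$ and $g=\hat f$ are bounded and holomorphic on the sector
$0\le\arg z\le\theta_0$, and neither vanishes identically. Fix an interior point
$z_*$ with $g(z_*)\ne0$. The conformal map $z\mapsto z^{\pi/\theta_0}$ shows that
for $s\ge0$ the interval $[s,s+1]$ has harmonic measure at least $c(1+s)^{-N}$ at
$z_*$, where $N=1+\pi/\theta_0$. By the two-constants theorem,
\[
 \max_{[s,s+1]}|g|\ge e^{-C(1+s)^N}.
\]
Since $|g|$ is bounded and Lipschitz on $\R$, the integral of $|g|^2$ over this
interval is at least a constant times the cube of the maximum. The opposite
sector gives the bound for $s\le-1$. For $-1\le s\le0$ it holds because the
integral is positive and continuous in $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sat}]
The rates are positive by Proposition \ref{prop:exp}. Suppose that
$b(\hat f)=\infty$, or that $b(T_rf)=\infty$ for some $r$. In the first case put
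$a=0$. In the second case we may assume $r\ge\frac12$, since
$\tilde f=\ol{T_1f}$ is also a soliton and $T_{1-r}\tilde f=\ol{T_rf}$. We then
put $a=1/(2r)$. In both cases let
\[
 U_\zeta=e^{i\zeta(p+ax)},\qquad\ell=\ell(t)=1-2at .
\]
Note that $\ell\ge\frac12$ on $[0,\frac14]$. For real $\zeta$,
\begin{equation}\label{eq:Gal}
 T_tU_\zeta=U_\zeta^tT_t,\qquad
 U_\zeta^tg(x)=e^{ia\zeta x+ia\ell\zeta^2/2}g(x+\ell\zeta).
\end{equation}

\emph{Step 1: entire extensions.}
The orbit $U_\zeta f$ is entire in $\zeta$ with values in every $H^m$. This is
clear if $a=0$. If $a>0$, then $U_\zeta f=T_r^{-1}e^{ia\zeta x}T_rf$, and all
derivatives of the Schwartz function $T_rf$ have infinite rate, by interpolation
on unit intervals.

Put $u_\zeta(t,x)=T_tU_\zeta f(x)$ and $v_\zeta=\ol{u_{\bar\zeta}}$. By
\eqref{eq:Gal}, for $0\le t\le\frac14$ the function
\[
 u(t,z)=e^{-iaz^2/2\ell}\,u_{z/\ell}(t,0)
\]
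is an entire extension of $T_tf$, smooth in $(t,z)$. Again by \eqref{eq:Gal},
each $u_\zeta(t,\cdot)$ is then entire for these $t$. Since
$\partial_t^mu_\zeta=i^m\partial_x^{2m}u_\zeta$, Cauchy's estimates on large discs
show that $u_\zeta$ and $v_\zeta$ are of class $\calG$ on $[0,\frac14]\times K$
for every compact $K\subset\C$, locally uniformly in $\zeta$.

Set $V=u_0v_0$ and $N_\zeta=P(u_\zeta v_\zeta)u_\zeta$. The entire function
$V(0,\cdot)$ equals $|f|^2$ on $\R$, so it is transcendental. Hence the set
\[
 Z=\{z\in\C:\ V(0,z)\text{ is a pole of }P\}
\]
is closed, discrete and disjoint from $\R$. For compact $K\subset\C\setminus Z$,
the function $N_0$ is of class $\calG$ on $[0,\veps]\times K$ for some
$\veps>0$. Thus the functions $n_m=\partial_t^mN_0(0,\cdot)$ are holomorphic on
$\C\setminus Z$ and satisfy the bounds \eqref{eq:Gevrey} locally there. It
follows that the series
\begin{equation}\label{eq:Sigma}
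 \Sigma(z)=\sum_{m=0}^\infty(-i)^{m+1}\int_0^z
 \frac{(z-y)^{2m+1}}{(2m+1)!}\,n_m(y)\,dy
\end{equation}
defines a holomorphic germ at $0$. Integrating along any path in
$\C\setminus Z$ gives the analytic continuation of this germ along that path.

\emph{Step 2: $\Sigma$ is entire.}
Fix $Y>1$. The functions $u_\zeta(t)$ and $v_\zeta(t)$ with $|\zeta|\le Y$ and
$0\le t\le1$ form a compact subset of $H^1$. We can therefore choose $R\ge1$ such
that, for $|x|\ge R$, all values $u_\zeta v_\zeta$ lie in a closed disc about $0$
containing no pole of $P$. Let $\eta(x)$ be smooth, with $\eta=0$ for $|x|\le R$
and $\eta=1$ for $|x|\ge R+1$. Equation \eqref{eq:DM} reads
\[
 \omega f=S[(1-\eta)N_0]+S[\eta N_0].
\]
The left side is entire by Step 1. By Lemma \ref{lem:endpoint}, the first term on
the right differs from $\Sigma$ on $(-1,1)$ by an entire function. It remains to
continue $S[\eta N_0]$ from $(-1,1)$ to the disc of radius $Y$.

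For real $\zeta$ we have $N_\zeta=U^t_\zeta N_0$, and hence
\[
 U_\zeta^t(\eta N_0)=\eta(x+\ell\zeta)N_\zeta
 =\eta N_\zeta+\int_0^\zeta U_s^t\bigl(\ell\eta'N_{\zeta-s}\bigr)\,ds .
\]
Apply $T_t^{-1}$, integrate over $t$, and evaluate at $x=0$. This gives
\begin{equation}\label{eq:far}
 e^{ia\zeta^2/2}S[\eta N_0](\zeta)=S[\eta N_\zeta](0)
 +\int_0^\zeta e^{ias^2/2}S[\ell\eta'N_{\zeta-s}](s)\,ds .
\end{equation}
By the choice of $R$, the function $\eta N_\zeta(t)$ is holomorphic in
$|\zeta|<Y$ with values in $H^1$, uniformly in $t$. So the first term on the
right is holomorphic in this disc.

For the second term, apply Lemma \ref{lem:endpoint} to $\ell\eta'N_\xi$ with the
parameter $|\xi|<Y$. This function vanishes for $|x|\le1$, so the series in
\eqref{eq:endpoint} vanishes there too. Thus $S[\ell\eta'N_\xi](s)=E(\xi,s)$ for
$-1<s<1$, with $E$ holomorphic on $\{|\xi|<Y\}\times\C$. For $-1<\zeta<1$ the
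integral in \eqref{eq:far} is therefore
$\int_0^\zeta e^{ias^2/2}E(\zeta-s,s)\,ds$, which is holomorphic in $|\zeta|<Y$.
As $Y$ was arbitrary, $\Sigma$ extends to an entire function.

\emph{Step 3: $\Sigma$ has non-trivial monodromy.}
For a transcendental entire function $g$, there are at most two values $s\in\C$
such that $g-s$ has no simple zero. This is a consequence of Nevanlinna's second
main theorem \cite[Chapter 2]{Hayman}. Hence there are a simple pole $s_0$ of $P$
and a point $z_0$ with
\[
 V(0,z_0)=s_0,\qquad\partial_zV(0,z_0)\ne0 .
\]
Let $\Gamma$ be a small circle about $z_0$. For small $t\ge0$, the only
singularity of $N_0(t,\cdot)$ on or inside $\Gamma$ is the simple root $z(t)$ of
$V(t,z)=s_0$. This root is smooth in $t$, and the residue there is
\[
 \rho(t)=\operatorname{Res}(P,s_0)\,\frac{u(t,z(t))}{\partial_zV(t,z(t))}.
\]
Since $s_0\ne0$, we have $u(0,z_0)\ne0$, and so $\rho(0)\ne0$.

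Continuation once around $\Gamma$ changes \eqref{eq:Sigma} by the entire function
\begin{align*}
 M(z)&=\sum_{m\ge0}(-i)^{m+1}\oint_\Gamma
 \frac{(z-y)^{2m+1}}{(2m+1)!}\,n_m(y)\,dy\\
 &=2\pi i\sum_{m\ge0}\frac{(-i)^{m+1}}{(2m+1)!}\,
 \partial_t^m\Bigl[\rho(t)\bigl(z-z(t)\bigr)^{2m+1}\Bigr]_{t=0}.
\end{align*}
The series converges locally uniformly, and its $m$-th term vanishes to order at
least $m+1$ at $z_0$. Therefore $M'(z_0)=2\pi\rho(0)\ne0$. But Step 2 forces
$M\equiv0$. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Kerr}]
By Proposition \ref{prop:exp}, only the finiteness of the rates has to be shown.
By homogeneity, the value of $\omega>0$ is irrelevant. Let $\psi_\tau$ be the
density in the theorem, and let
\[
 \calQ_\tau(f)=\int_\Pi|T_tf|^4\,\psi_\tau(t)\,dx\,dt .
\]
We use the following facts from \cite[Theorem 1.1 and Section 2]{HL12}, which
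hold for bounded, compactly supported densities. The functional $\calQ_\tau$
attains its maximum on $\{\|f\|=1\}$. Each maximizer solves \eqref{eq:DM} with
$\omega=\calQ_\tau(f)>0$. Every maximizing sequence has, after translations and
modulations, a subsequence that converges in $L^2$.

\emph{Step 1: for $\tau=0$, every maximizer $f$ has finite rates.}
Put $g=T_{1/2}f$. Then
\[
 \calQ_0(f)=\frac1{2\pi}\int_{\R^3}K(\Omega)\,
 \hat g(k_1)\ol{\hat g(k_2)}\hat g(k_3)\ol{\hat g(k_1-k_2+k_3)}\,dk_1dk_2dk_3,
\]
where $\Omega=2(k_1-k_2)(k_3-k_2)$ and
\[
 K(\Omega)=\int_{-1/2}^{1/2}\bigl(\tfrac12-|t|\bigr)^2e^{it\Omega}\,dt
 =\frac{2\Omega-4\sin(\Omega/2)}{\Omega^3}\ge\frac c{1+\Omega^2}.
\]
We now use Fourier-side positivity in the manner of \cite{BLS}. Replacing
$\hat g$ by $h=|\hat g|$ gives another maximizer. Hence
\begin{equation}\label{eq:pos}
 \omega h(k)=\frac1{2\pi}\int_{\R^2}K(\Omega)\,h(k_1)h(k_2)h(k_3)\,dk_1dk_2,
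 \qquad k_3=k-k_1+k_2 .
\end{equation}
As $\hat g$ is real analytic, $h>0$ almost everywhere. By \eqref{eq:pos}, $h>0$
everywhere. Write $\hat g=he^{i\vartheta}$ with $\vartheta$ smooth. Equality in
the triangle inequality, together with continuity, forces
\[
 \vartheta(k_1)-\vartheta(k_2)+\vartheta(k_3)=\vartheta(k_1-k_2+k_3).
\]
So $\vartheta$ is affine. After a translation and a change of phase, $\hat g=h$.

Let $I_n=[2^n,3^{n+1}]$ and $m_n=\int_{I_n}h>0$. If $k_1,k_3\in I_n$ and
$k_2\in[-1,0]$, then $k_1-k_2+k_3\in I_{n+1}$ and $|\Omega|\le C9^n$. Integrating
\eqref{eq:pos} over $I_{n+1}$ gives
\[
 m_{n+1}\ge c\,81^{-n}m_n^2 .
\]
Thus $2^{-n-1}\log m_{n+1}\ge2^{-n}\log m_n-C(n+1)2^{-n}$, and summation yields
$m_n\ge e^{-C2^n}$. For large $y$ it follows that
\[
 \sum_{j\ge0}\frac{|g^{(2j)}(0)|}{(2j)!}\,y^{2j}
 =\frac1{\sqrt{2\pi}}\int_\R\cosh(yk)\,h(k)\,dk=\infty .
\]
So $g$ is not entire. It would be entire if $b(\hat f)=\infty$, by Fourier
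inversion, or if $b(f)=\infty$, by \eqref{eq:kernel}. Both rates are therefore
finite.

\emph{Step 2: an analytic branch.}
Take $\tau_n\downarrow0$ and maximizers $f_n$ of $\calQ_{\tau_n}$. Since
$|\calQ_\tau-\calQ_0|\le C\tau$ on the unit sphere, they form a maximizing
sequence for $\calQ_0$. We may assume that they converge in $L^2$ to a maximizer
$f_0$. Dividing by the square roots of the corresponding values of $\omega$, we
may also assume that all these functions solve \eqref{eq:DM} with $\omega=1$.

This equation is polynomial in $(\tau,f)\in\R\times L^2$. Its derivative in $f$
is the identity minus a compact operator, by Lemma \ref{lem:compact} and the
bound
\[
 \|DQ(f_0)w\|^2\le C\int_\Pi|T_tf_0|^2|T_tw|^2\,dx\,dt .
\]
The Lyapunov--Schmidt reduction thus identifies its solutions near $(0,f_0)$
with a real analytic subset of a finite dimensional space. The point $(0,f_0)$
lies in the closure of the part of this set where $\tau>0$. By the curve
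selection lemma for semianalytic sets \cite{Loj}, there is a real analytic curve
of solutions $(\tau(\zeta),f_\zeta)$, $0\le\zeta<\veps$, which starts at
$(0,f_0)$ and has $\tau(\zeta)>0$ for $\zeta>0$. After decreasing $\veps$, the
power series of $f_\zeta$ defines a holomorphic $L^2$-valued function on
$|\zeta|<\veps$, with $0<\|f_\zeta\|\le B$.

\emph{Step 3: the rates are finite along the branch.}
By Step 1 there are $s_n\to\infty$ such that the subharmonic functions
\[
 h_n(\zeta)=\frac1{s_n}\log\frac{\|1_{\{|x|>s_n\}}f_\zeta\|}{B}\le0
\]
satisfy $h_n(0)\ge-C$. Suppose that $b(f_\zeta)=\infty$ on a subset of
$(0,\veps)$ of positive measure. By Egorov's theorem, $h_n\to-\infty$ uniformly
on a compact set $E\subset(0,\veps)$ of positive length. This set has positive
harmonic measure at $0$ in $\{|\zeta|<\veps\}\setminus E$. The two-constants
theorem then gives $h_n(0)\to-\infty$, a contradiction.

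The same argument applies to $\hat f_\zeta$. Hence both rates are finite for
almost every $\zeta\in(0,\veps)$. The function $\tau(\zeta)$ maps null sets to
null sets, and its range contains an interval $(0,\tau_0)$. This completes the
proof.
\end{proof}

\end{document}
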